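\documentclass[reprint]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\Er}{\mathcal{E}_{\rightarrow}}
\newcommand{\El}{\mathcal{E}_{\leftarrow}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\up}{{\uparrow}}
\newcommand{\dn}{{\downarrow}}

\begin{document}
\title{Photon routing at the optical-depth limit of interacting atomic ensembles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A single Rydberg excitation can switch an atomic gas from transmitting to reflecting light. The error of this operation is set by the optical depth $d_b$ of one blockade radius, which is hard to increase. Resonances induced in the surrounding gas bring its total optical depth $d$ into play, with errors that so far fall at best as $d^{-1/2}$. We prove that this scaling limits every scheme in which the target photon itself probes the stored excitation over a finite range, whatever the level structure and control pulses, and we then overcome it. An exactly solvable extension of polariton switching first attains the limit, including its prefactor. At another working point, the same medium detects a delocalized Rydberg excitation while disturbing it only at order $1/(d_bd)$. This measurement yields a deterministic two-photon gate and router with a total error of order $1/d$ at any fixed $d_b$, including storage and retrieval. It needs no cavity, no nonclassical ancilla light and no postselection. No protocol that stores or reflects a photon in the medium can scale better.
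\end{abstract}

\maketitle

\section{Introduction}

Processing quantum information with light calls for a medium in which one photon controls another and neither is lost \cite{Chang2014}. Cold Rydberg gases under electromagnetically induced transparency (EIT) provide such control without an optical resonator \cite{Firstenberg2016,Gorshkov2011,Tiarks2019}. Their performance usually depends on the optical depth $2d_b$ per blockade radius, which is restricted by decoherence at high densities \cite{Gaj2014}. The total optical depth $2d$ has no such restriction, since it grows with the length of the cloud.

Murray and Pohl \cite{Murray2017} showed that a stored Rydberg excitation can convert slow light into stationary light and thereby reflect a photon, with a loss of about $1.6/d_b$. Dipolar exchange improves the scaling to $d_b^{-3/2}$, provided that $d\gtrsim d_b^{3/2}$ \cite{Thompson2017,Khazali2019}, and has recently been applied to conditional reflection \cite{Zeytinoglu2026}. These errors do not vanish when the medium is made longer. Transmission resonances of the medium \cite{Hafezi2012} change this. Lahad and Firstenberg \cite{Lahad2017} found numerically a Rydberg gate loss $\propto d^{-0.43}$, and Iakoupov, Borregaard and S{\o}rensen \cite{Iakoupov2018} obtained $d^{-1/2}$ for a single-atom nonlinearity. To our knowledge, this is the best scaling without postselection for a frozen, disordered ensemble. Physical cavities \cite{Das2016,Stolz2022}, ordered arrays \cite{Moreno2021} and tunnelling atoms \cite{Gorshkov2010} supply further resources that we do not use.

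Here we reduce the error to $\mathcal{O}(1/d)$, the order already required to store a photon. We first show why earlier schemes stop at $d^{-1/2}$, by deriving a sharp bound for any direct interaction between a target photon and a stored excitation. To go beyond it, we store both photons and let expendable laser light measure them jointly.

The idea that measurements turn a square-root error into a linear one is due to S{\o}rensen and M{\o}lmer \cite{Sorensen2003}, who developed it for single atoms in a cavity. We adopt their four-level encoding and repeat-until-success logic. The obstacle in an ensemble is that each stored photon extends over many blockade radii, so that probe light tends to localize it and spoil its retrieval \cite{Li2015,Murray2016}. We show that the gas itself can perform the required measurement while revealing almost nothing about the position, internal state or number of the Rydberg excitations.

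\section{Interaction with a stored spin wave}

We use the level scheme of Ref.~\cite{Murray2017}. Counter-propagating modes $\Er$ and $\El$ drive two optical polarizations $P_\rightarrow$ and $P_\leftarrow$ with a collective coupling $G$. Control fields with Rabi frequency $\Omega$ and relative phase $\phi$ connect both to a stable spin wave $D$, and a third field $\Omega_S$ connects $P_\leftarrow$ to a Rydberg spin wave $S$. The amplitudes of a single photon obey
\begin{equation}\label{eq:eom}
\begin{split}
(\partial_t\pm c\partial_z)\mathcal{E}_{\rightleftarrows}&=-iGP_{\rightleftarrows},\\
(\partial_t+\gamma)P_\rightarrow&=-iG\Er-i\Omega D,\\
(\partial_t+\gamma)P_\leftarrow&=-iG\El-i\Omega e^{-i\phi}D-i\Omega_SS,\\
\partial_tD&=-i\Omega(P_\rightarrow+e^{i\phi}P_\leftarrow),\\
\partial_tS&=-i\Omega_SP_\leftarrow-i\Delta(z)S.
\end{split}
\end{equation}
A gate excitation stored at $x$ produces the level shift $\Delta=V(z-x)=C_6/(z-x)^6$, and $V(z_b)=\Omega_S^2/\gamma$ defines the blockade radius. We measure lengths in units of $l_{\rm abs}=c\gamma/G^2$, so that the medium has length $d$ and $z_b=d_b$. As in Ref.~\cite{Murray2017}, our constructions are analysed in one dimension, for long pulses and without Rydberg decay. We return to these idealizations in Sec.~\ref{sec:exp}.

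In the continuous wave limit, Eqs.~(\ref{eq:eom}) reduce to
\begin{equation}\label{eq:cw}
\partial_z\Er=e^{i\phi}\partial_z\El=-\frac{\kappa J}{2},\qquad \kappa=\frac{iy}{1+iy},
\end{equation}
with $y=2\gamma\Delta/\Omega_S^2$ and $J=\Er-e^{i\phi}\El$ (Appendix~\ref{app:prop}). In a zone of uniform $\phi$, $J$ is constant, and the zone is characterized by one number,
\begin{equation}
\zeta=\frac12\int dz\,\kappa(z).
\end{equation}
It transmits with amplitude $1/(1+\zeta)$ and reflects with amplitude $e^{-i\phi}\zeta/(1+\zeta)$. A gate excitation in the bulk gives $\zeta=\nu d_b$ with $\nu=(\pi/3)(1+i)^{1/3}$, which is the result of Ref.~\cite{Murray2017}. A perfect blockade over a length $b$ gives $\zeta=b/2$.

\section{Limits of direct interactions}

Light can change along the medium only by polarizing the atoms, and polarized atoms scatter. For arbitrary control fields, the loss probability therefore obeys
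\begin{equation}\label{eq:grad}
A\ge2\int_0^d dz\,\|\partial_z\mathbf{E}\|^2\ge\frac2d\,\|\mathbf{E}(d)-\mathbf{E}(0)\|^2 .
\end{equation}
Here $\mathbf{E}=(\Er,\El)$, each component is taken in its co-moving time, and $\|\cdot\|^2$ is the time-integrated photon flux (Appendix~\ref{app:bound}). A medium that stores or reflects a photon, so that its transmission vanishes, thus loses at least $2/d$.

A stronger bound holds for \emph{direct} interactions, in which the gate stays at a fixed position and the target is the only other excitation. We allow any number of atomic levels and any dependence of the control fields on space and time. This includes induced gratings and intermediate storage of the target. Within an interval of length $b$, the gate may alter the atomic Hamiltonian arbitrarily. Outside it, the gate may shift Rydberg levels by at most $2v\gamma_s$, where $\gamma_s$ is their amplitude decay rate. An interaction of finite range has $v=0$.

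Let $\bar A$ be the loss averaged over the two gate states, and let $O$ be the overlap of the two outgoing fields. We show in Appendix~\ref{app:bound} that
\begin{equation}\label{eq:bound}
|1-O|\le\sqrt{2b\bar A}+\bar A\left[\frac{\sqrt{bd}+b}{4}+1+v\right].
\end{equation}
For a router, let $\epsilon$ be the probability of not leaving through the intended port, averaged over the two gate states. Then $\bar A\le\epsilon$ and $|O|\le2\sqrt\epsilon$. For $d\to\infty$ at fixed $b$ and $v$, it follows that
\begin{equation}\label{eq:limit}
\epsilon\ge\frac{4-o(1)}{\sqrt{bd}} .
\end{equation}
A $\pi$ phase gate, for which $O\to-1$, loses at least twice as much. The bound is uniform in the gate position and so also applies to a delocalized gate.

The origin of Eq.~(\ref{eq:limit}) is a trade-off. Raising the intensity at the gate by a factor $F$ lowers the loss there to $\sim1/(Fb)$, but by Eq.~(\ref{eq:grad}) building up this intensity costs $\sim F/d$.

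\section{Photon propagation}

The limit (\ref{eq:limit}) can be reached without adding any atomic level. We divide the medium into a central zone with $\phi=0$, which holds the gate, and two outer zones of length $d_m$. The zones are separated by empty gaps, across which we neglect the interaction. In the outer zones we apply a small static shift $\Delta$, writing $y=\tan\beta$. They then act as partial mirrors, a stationary-light counterpart of the atomic mirrors of Ref.~\cite{Chang2012}, with strength
\begin{equation}
\mu=d_m\sin^2\beta .
\end{equation}
Their control phases are chosen such that both reflect inwards with the same negative amplitude $-\rho$.

This problem is solved exactly in Appendix~\ref{app:prop}. The transmission and reflection coefficients are
\begin{equation}\label{eq:TR}
T=T_0\,g,\qquad R=R_\infty-T_0\,g,\qquad g=\frac1{1+F\zeta},
\end{equation}
where $\zeta$ refers to the central zone and
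\begin{gather}
\rho^2=\frac{\mu d_m}{4+4\mu+\mu d_m},\qquad F=\frac{1+\rho}{1-\rho}\ge\frac{\mu d_m}{1+\mu},\label{eq:F}\\
T_0=\frac{e^{i\theta}}{1+\mu},\qquad R_\infty=e^{i\theta}\left[\rho e^{-2i\beta}+\frac{1-\rho}{1+\mu}\right].\label{eq:T0}
\end{gather}
The phase $\theta$ does not depend on the gate. For $\mu=0$ one recovers the mirror of Ref.~\cite{Murray2017}, and for $\mu>0$ the blockaded optical depth is multiplied by $F$. A common offset $\phi$ of all control phases multiplies $R$ by $e^{-i\phi}$, so the reflection phase remains tunable.

For $\mu\propto d^{-1/2}$ and $d_m\propto d$, these expressions give
\begin{equation}\label{eq:epsmu}
\epsilon\le\mu+\frac{\re\zeta^{-1}}{\mu d_m}+\mathcal{O}(1/d).
\end{equation}
We choose a central zone of length $d^{3/4}$. Then $d_m\simeq d/2$, and the error of storing the gate is of higher order. Optimizing $\mu$ yields, to leading order,
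\begin{equation}\label{eq:direct}
\epsilon=\sqrt{\frac{8\re\zeta^{-1}}{d}}=
\begin{cases}
4/\sqrt{bd}&\text{perfect blockade,}\\
2.56/\sqrt{d_bd}&\text{van der Waals.}
\end{cases}
\end{equation}
The first line coincides with Eq.~(\ref{eq:limit}), so both the bound and the scheme are asymptotically optimal.

The gain is already appreciable at moderate depth. For $d_b=2$, $d_m=100$ and $\mu=0.05$, Eq.~(\ref{eq:TR}) gives $|T_0|^2=0.91$ and $|R|^2=0.87$, compared with $1$ and $0.50$ without the outer zones.

Placed in a Sagnac interferometer as in Refs.~\cite{Lahad2017,Iakoupov2018}, the medium returns the amplitude $R-T$. It then realizes a $\pi$ gate at the minimal loss $8/\sqrt{bd}$. This equals $0.03$ for $b=2\pi$ and $d=10^4$, where Ref.~\cite{Lahad2017} finds $0.08$.

\section{Coherence properties}

The two terms in Eq.~(\ref{eq:epsmu}) affect the stored spin wave very differently. The first is the loss of the empty medium, which is harmless if the incident light is expendable. We can then increase $\mu$ until a Rydberg excitation keeps almost all light out of the central zone, as in an interaction-free measurement \cite{Elitzur1993,Kwiat1995}.

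Let $X$ denote a configuration of stored excitations, that is, their positions and internal states. We call $X$ \emph{occupied} if it contains at least one Rydberg excitation and \emph{empty} otherwise. Let $|\chi_X\rangle$ be the final state of a probe photon, including all scattered modes. Let $|\chi_\infty\rangle$ be its limit for $\zeta\to\infty$, which does not depend on $X$. We find the exact relation (Appendix~\ref{app:coh})
\begin{equation}\label{eq:overlap}
\langle\chi_\infty|\chi_X\rangle=1-|T_0|\,g_X .
\end{equation}

If $\re\zeta\ge\zeta_*$ for all occupied configurations, this overlap differs from one by at most
\begin{equation}\label{eq:delta}
\delta=\frac{|T_0|}{1+F\zeta_*}\le\frac1{\mu\,\zeta_*d_m}.
\end{equation}
For van der Waals interactions, $\re\kappa\ge1-[(z-x)/z_b]^{12}/4$. One may therefore take $\zeta_*=0.49\,d_b$, even for an excitation at the edge of its zone, provided that the zone is longer than $z_b$.

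After $N$ probe photons, any superposition of occupied configurations is preserved with a fidelity of at least $1-2N\delta$. At $\mu=1$ the empty medium still transmits a quarter of the light, while the occupied medium transmits only $|g_X|^2/4$. A retrievable gate photon can thus control of order $d_bd$ probe photons, rather than of order $d_b$ as in Ref.~\cite{Murray2017}.

\section{Applications}

\subsection{Nondestructive test}

We set $\mu=1$ and send in probe photons one at a time, for example from a strongly attenuated laser. One detector monitors the transmission. A second monitors the reflection, after interference with a reference beam has removed the empty-medium amplitude $R_\infty-T_0$. By Eq.~(\ref{eq:TR}), the two detectors see amplitudes proportional to $g$ and $1-g$.

We stop at the first click, which announces ``empty'' or ``occupied'', respectively. Photon counting of this kind is used to entangle atoms in cavities \cite{Sorensen2003b,Welte2017}. With a detection efficiency $\eta$, the test requires on average $4/\eta$ incident photons. It approaches an ideal projective measurement as $\delta\to0$.

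\subsection{Two-photon gate and router}

We now split the central zone into two zones $\mathsf A$ and $\mathsf B$ of length $d_s$, again separated by a gap, so that $d=2d_s+2d_m$. Since $J$ is constant across both, the probe sees only $\zeta=\zeta_{\mathsf A}+\zeta_{\mathsf B}$, and Eq.~(\ref{eq:overlap}) still applies.

One polarization qubit is stored in each of these zones, while the outer zones are kept transparent by EIT. Following Ref.~\cite{Sorensen2003}, each stored excitation has four internal states. They combine the qubit, with Pauli operator $Z$, and a pseudospin that is either low-lying ($\dn$) or Rydberg ($\up$). The probe-stage fields do not couple to these states. The two Rydberg states may have different blockade radii, in which case $d_b$ denotes the smaller. Pulses among the four states act only on the excited atom and are the same wherever it is.

Starting from $|\dn\dn\rangle|\psi\rangle$, with an arbitrary two-qubit state $|\psi\rangle$, the protocol is as follows.

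(i) Apply a Hadamard pulse to both pseudospins and test. If the medium is empty, the initial state has been restored and we start again. Otherwise the pseudospins are in $(|\dn\up\rangle+|\up\dn\rangle+|\up\up\rangle)/\sqrt3$.

(ii) Flip both pseudospins and test. If the medium is empty, start again. Otherwise they are in $(|\up\dn\rangle+|\dn\up\rangle)/\sqrt2$. Each attempt at (i) and (ii) succeeds with probability $1/2$ and leaves $|\psi\rangle$ untouched.

(iii) Apply $Z_{\mathsf A}$ to the $\up$ states in $\mathsf A$ and $iZ_{\mathsf B}$ to those in $\mathsf B$, followed by two Hadamard pulses. With $\sigma=+1$ for $\dn$ and $\sigma=-1$ for $\up$, the state becomes
\begin{equation}
\frac12\sum_{\sigma_{\mathsf A},\sigma_{\mathsf B}}|\sigma_{\mathsf A}\sigma_{\mathsf B}\rangle\,
\frac{\sigma_{\mathsf A}Z_{\mathsf A}+i\sigma_{\mathsf B}Z_{\mathsf B}}{\sqrt2}|\psi\rangle .
\end{equation}

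(iv) Test. As long as the medium is found occupied, flip $\mathsf A$, then $\mathsf B$, then $\mathsf A$, testing after each of the first two flips. This identifies $\sigma_{\mathsf A}$ and $\sigma_{\mathsf B}$ and ends in $|\dn\dn\rangle$.

The qubits have now undergone the operation
\begin{equation}
\sigma_{\mathsf A}Z_{\mathsf A}\exp\left(\frac{i\pi}4\sigma_{\mathsf A}\sigma_{\mathsf B}Z_{\mathsf A}Z_{\mathsf B}\right).
\end{equation}
For every outcome, this is a controlled-$Z$ gate up to known single-qubit phases. We remove these phases and retrieve both photons.

On average, steps (i) and (ii) produce $2(\frac34+\frac12)=\frac52$ ``occupied'' outcomes and step (iv) produces $\frac32$. The protocol therefore contains four such outcomes, in fewer than six tests, however long the medium is. Appendix~\ref{app:coh} shows that for every input state the fidelity, with photon loss counted as an error, obeys
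\begin{equation}\label{eq:fid}
1-\mathcal F\le\frac{11.6}{d_s}+\frac{32}{\eta\,\zeta_*d_m}+\mathcal{O}(d^{-3/2}).
\end{equation}
The first term accounts for storing and retrieving both photons, and the second for all tests. Optimizing the division of the medium, we arrive at our main result,
\begin{equation}\label{eq:main}
1-\mathcal F\le\frac1d\left(4.82+\frac{11.5}{\sqrt{\eta d_b}}\right)^2+\mathcal{O}(d^{-3/2}),
\end{equation}
for any fixed $d_b>0$ and $\eta>0$.

A diagonally polarized target, followed by a polarizing beam splitter and a mirror, turns the gate into a router with the same error and an arbitrary reflection phase. Equation~(\ref{eq:fid}) also holds for a perfect blockade of finite range, where Eq.~(\ref{eq:limit}) excludes this scaling for all direct schemes. By Eq.~(\ref{eq:grad}), the exponent in Eq.~(\ref{eq:main}) cannot be improved. In contrast to linear-optics gates \cite{Knill2001}, the auxiliary light is classical and the detectors may be inefficient.

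\section{Experimental considerations}\label{sec:exp}

The improvement in Eq.~(\ref{eq:main}) is asymptotic. For $d_b=4$ and $\eta=1$ its leading term is about $110/d$, which falls below the optimal direct error $1.3/\sqrt d$ only for $d$ of order $10^4$. At smaller depths, the useful results are the direct router and the improved spin wave coherence. Long media also require a guided optical mode, and the control phases must be stable to well below $1/F$.

We have not proved an error bound at finite gate duration, and can offer only a scaling estimate. In the empty central zone $|S|=G|J|/\Omega_S$ and $|J|^2\sim d$. For $\Omega\sim\Omega_S$, a probe photon thus dwells there for a time $\sim d^2/V(z_b)$. Letting each test last $d$ such times should keep the errors from the probe bandwidth and from overlapping probe photons near $1/d$. Rydberg decay then remains below $1/d$ if $C_6/\gamma_s$ grows as $d^4$ at fixed $d_b$.

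This demand is severe, but weaker than for any direct scheme. Take $b$ to be a small fixed fraction of $d$ in Eq.~(\ref{eq:bound}). An error $\mathcal{O}(1/d)$ then requires $v\gtrsim d$, so that $C_6/\gamma_s$ must grow as $d^7$. The estimate therefore suggests that the advantage persists in the presence of decay. Atomic motion, pulse errors, dark counts and off-resonant coupling to the storage levels depend on the implementation and are not included.

\section{Summary and conclusions}

We have determined how well a long atomic ensemble can route one photon conditioned on another. If the target probes the gate directly over a range $b$, the smallest error is asymptotically $4/\sqrt{bd}$, and a three-zone version of polariton switching attains it. The same medium can test for a Rydberg excitation with a disturbance of order $1/(d_bd)$. A few such tests produce a deterministic gate whose error falls as $1/d$.

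The blockaded optical depth then enters only through a prefactor, and a two-photon gate has the same error scaling as a quantum memory. Reducing this prefactor, and finding the fastest protocol with this scaling, are natural next steps.

\appendix

\section{Photon propagation equations}\label{app:prop}

With vanishing time derivatives, the last two of Eqs.~(\ref{eq:eom}) give $P_\rightarrow=-e^{i\phi}P_\leftarrow$ and $\Delta S=-\Omega_SP_\leftarrow$. Eliminating $D$ between the two polarization equations leaves $P_\rightarrow=-iG\kappa J/2\gamma$, and hence Eq.~(\ref{eq:cw}).

If amplitudes $a$ and $a'$ enter a zone from the left and right, integration gives $J=(a-e^{i\phi}a')/(1+\zeta)$. The transmission is $1/(1+\zeta)$ in either direction. The reflection is $e^{\mp i\phi}\zeta/(1+\zeta)$ for incidence from the left or right. Since $|\kappa|^2=\re\kappa$, the scattering probability is
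\begin{equation}\label{eq:scat}
\int dz\,|\kappa J|^2=2|J|^2\re\zeta .
\end{equation}

An outer zone has $\zeta_m=(id_m/2)e^{-i\beta}\sin\beta$, so that $2\re\zeta_m=\mu$ and $|\zeta_m|^2=\mu d_m/4$. With $\tau=1/(1+\zeta_m)$ and $\rho=|\zeta_m\tau|$, we obtain the value of $\rho$ in Eq.~(\ref{eq:F}) and
\begin{equation}\label{eq:rho}
1-\rho^2=(1+\mu)|\tau|^2 .
\end{equation}
It follows that $F\ge4\rho^2/(1-\rho^2)=\mu d_m/(1+\mu)$.

We choose the control phases of the left and right zones as $\phi_L=-\phi_R=\pi-\arg(\zeta_m\tau)$, absorbing any propagation phases across the gaps. Both zones then reflect inwards with amplitude $-\rho$. They reflect outwards with amplitude $-(\zeta_m\tau)^2/\rho=\rho e^{i(\theta-2\beta)}$, where $\theta=2\arg\tau$.

Consider unit incidence from the left. At the right end of the central zone, $\El=-\rho\Er$, and hence $(\Er,\El)=(1,-\rho)J/(1+\rho)$. At its left end both amplitudes are larger by $\zeta J$, and they must satisfy $\Er=\tau-\rho\El$. This gives
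\begin{equation}\label{eq:J}
J=\frac{\tau}{(1-\rho)+(1+\rho)\zeta}=\frac{\tau g}{1-\rho},
\end{equation}
and $\El=(\tau-J)/(1+\rho)$ at the left end. Therefore
\begin{equation}
T=\frac{\tau J}{1+\rho},\qquad R=\rho e^{i(\theta-2\beta)}+\frac{\tau(\tau-J)}{1+\rho}.
\end{equation}
Together with Eq.~(\ref{eq:rho}), these are Eqs.~(\ref{eq:TR}) and (\ref{eq:T0}).

Finally, $1-\rho=2/(F+1)$ and $\cos2\beta=1-2\mu/d_m$ imply
\begin{equation}
\re(e^{-i\theta}R_\infty)\ge1-\frac{2(1+\mu)}{d_m}.
\end{equation}
Equation~(\ref{eq:epsmu}) follows from this inequality, from $1-|T_0|^2\le2\mu$ and $1-|R|^2\le2-2\re(e^{-i\theta}R)$, and from $\re g\le\re(F\zeta)^{-1}+|F\zeta|^{-2}$.

\section{Loss bound}\label{app:bound}

We follow the overlap of the evolutions for the two gate states $n=0,1$, in the spirit of bounds on absorption-free discrimination \cite{Mitchison2001}. Let $\psi_n$ collect the field $\mathbf{E}_n$, the two optical polarizations and all further atomic amplitudes. It obeys
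\begin{equation}
\partial_t\psi_n=-c\Sigma\,\partial_z\psi_n-[iH_n(z,t)+\Gamma]\psi_n .
\end{equation}
Here $\Sigma=\mathrm{diag}(1,-1)$ acts on the field components only. The Hermitian matrix $H_n$ couples the field to the atoms as in the first of Eqs.~(\ref{eq:eom}) and is otherwise arbitrary. The damping satisfies $\Gamma\ge\gamma\Pi_P+\gamma_s\Pi_R$, where $\Pi_P$ and $\Pi_R$ project onto the polarizations and the Rydberg amplitudes. The loss per unit length is $\lambda_n(z)=2\int dt\,\psi_n^\dagger\Gamma\psi_n$.

Define $(\mathbf{E},\mathbf{E}')=c\int dt\,\mathbf{E}^\dagger\mathbf{E}'$. Evaluating the two field components at times $t\pm z/c$ leaves such products unchanged, and turns the field equations into $\partial_z\mathcal{E}_{\rightleftarrows}=\mp iGP_{\rightleftarrows}/c$. Since $c=G^2/\gamma$ in our units,
\begin{equation}\label{eq:local}
2\|\partial_z\mathbf{E}_n\|^2\le\lambda_n .
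\end{equation}
Integration and the Cauchy--Schwarz inequality give Eq.~(\ref{eq:grad}).

Now let both evolutions have the same normalized input, and let the target eventually leave the medium or be scattered. We set $\lambda=(\lambda_0+\lambda_1)/2$, so that $\int\lambda\,dz=\bar A$. The cross flux $W(z)=(\mathbf{E}_0,\Sigma\mathbf{E}_1)$ satisfies $W(0)-W(d)=1-O$. We bound its derivative separately outside and inside the interaction interval $I$.

Integrating the equation of motion of $\psi_0^\dagger\psi_1$ over time gives
\begin{equation}
\partial_zW=-\int dt\,\psi_0^\dagger\left[2\Gamma+i(H_1-H_0)\right]\psi_1 .
\end{equation}
Outside $I$, the difference $H_1-H_0$ acts only on Rydberg amplitudes and has norm at most $2v\gamma_s$. Hence $|\partial_zW|\le(1+v)\lambda$ there.

Inside $I$ we differentiate $W$ directly. With $f^2=\|\mathbf{E}_0\|^2+\|\mathbf{E}_1\|^2$, Eq.~(\ref{eq:local}) gives
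\begin{equation}
|\partial_zW|\le f\sqrt\lambda,\qquad|\partial_zf|\le\sqrt\lambda .
\end{equation}
The sum $f(0)^2+f(d)^2$ counts all incoming and outgoing flux of the two evolutions and is at most $4$. Integrating from both ends therefore yields
\begin{equation}
f(z)\le\sqrt2+\frac12\int_0^d\sqrt\lambda\,dz' .
\end{equation}

Let $u^2$ and $w^2$ be the integrals of $\lambda$ inside and outside $I$, so that $u^2+w^2=\bar A$. The corresponding integrals of $\sqrt\lambda$ are at most $\sqrt b\,u$ and $\sqrt{d-b}\,w$. Collecting terms,
\begin{equation}
|1-O|\le\sqrt{2b}\,u+\frac{bu^2+\sqrt{b(d-b)}\,uw}{2}+(1+v)w^2 .
\end{equation}
The middle term is a quadratic form in $(u,w)$ with largest eigenvalue $(b+\sqrt{bd})/4$. This proves Eq.~(\ref{eq:bound}).

\section{Spin wave decoherence and gate fidelity}\label{app:coh}

\emph{A single probe photon.} By Appendix~\ref{app:prop}, all amplitudes outside the central zone are affine functions of $g$. Hence
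\begin{equation}\label{eq:affine}
|\chi_X\rangle=g|\chi_0\rangle+(1-g)|\chi_\infty\rangle+|\ell_X\rangle ,
\end{equation}
where $|\chi_0\rangle$ belongs to the empty medium. The last term describes scattering in the central zone and is orthogonal to the other two. Equations~(\ref{eq:scat})--(\ref{eq:J}) give its squared norm as
\begin{equation}
2F|T_0||g|^2\re\zeta=2|T_0|\re[g(1-g)^*].
\end{equation}

The normalization of $|\chi_X\rangle$, $|\chi_0\rangle$ and $|\chi_\infty\rangle$ then requires
\begin{equation}
\re\left[g(1-g)^*\left(\langle\chi_\infty|\chi_0\rangle-1+|T_0|\right)\right]=0 .
\end{equation}
This holds for all $\zeta$ with $\re\zeta>0$, and the phase of $g(1-g)^*=F|g|^2\zeta^*$ varies with $\zeta$. Thus $\langle\chi_\infty|\chi_0\rangle=1-|T_0|$, and Eq.~(\ref{eq:overlap}) follows from Eq.~(\ref{eq:affine}). The bound for $N$ photons follows from $|1-\langle\chi_\infty|\chi_X\rangle^N|\le N\delta$.

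\emph{The reference beam.} Each probe photon enters the medium with probability $s$ and a reference arm otherwise. The reference amplitude is multiplied by $R_\infty-T_0$ and recombined with the reflection on a beam splitter. One output then carries the amplitude $\sqrt{s(1-s)}\,T_0(1-g)$. We include the factor $1-s$, which can be close to one, in $\eta$. The overlap (\ref{eq:overlap}) becomes $1-s|T_0|g_X$.

\emph{The sequence of tests.} We compare the actual protocol with an ideal one, in which $|\chi_X\rangle$ is replaced by $|\chi_\infty\rangle$ for every occupied $X$. The ideal tests are exactly projective and leave the spatial modes unchanged. Each photon gives a click with probability $p=s\eta|T_0|^2$ if the medium is occupied, and with at least this probability if it is empty.

Let $|\Psi_k\rangle$ and $|\Psi^{\rm id}_k\rangle$ be the joint states of the spin waves, all light modes and the detector records after $k$ probe photons. Pulses, detection and feed-forward are the same isometries in both protocols. The next photon therefore changes the overlap of these states by
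\begin{equation}\label{eq:step}
-\langle\Psi^{\rm id}_k|\,\Pi\,s|T_0|g_X\,\Pi\,|\Psi_k\rangle ,
\end{equation}
where $\Pi$ projects onto records for which the protocol is still running and onto occupied configurations. With $q_k=\|\Pi\Psi_k^{\rm id}\|^2$, the modulus of (\ref{eq:step}) is at most $s\delta\sqrt{q_k}\,\|\Pi\Psi_k\|$.

The sum $\sum_kq_k$ is the mean number of probe photons used while the medium is occupied, which is $4/p$. Both the number of tests and the number of photons per test have exponential tails, so $\sum_k\sqrt{q_k}=\mathcal{O}(1/p)$.

Set $\xi=s\delta/p$. Using $\|\Pi\Psi_k\|\le1$ and summing (\ref{eq:step}), we first obtain $\|\Psi_k-\Psi^{\rm id}_k\|^2=\mathcal{O}(\xi)$ uniformly in $k$. Consequently $\|\Pi\Psi_k\|\le\sqrt{q_k}+\mathcal{O}(\xi^{1/2})$, and summing again gives
\begin{equation}
|1-\langle\Psi^{\rm id}_k|\Psi_k\rangle|\le4\xi+\mathcal{O}(\xi^{3/2})
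\end{equation}
for all $k$. As $k\to\infty$, the ideal state becomes a product of the desired spin wave state and a state of the light and records. The spin wave fidelity is therefore at least $1-8\xi-\mathcal{O}(\xi^{3/2})$. At $\mu=1$, Eq.~(\ref{eq:delta}) gives $\xi\le4/(\eta\zeta_*d_m)$, which yields the second term of Eq.~(\ref{eq:fid}).

\emph{Storage and retrieval.} We use the following result of Ref.~\cite{Gorshkov2007}. With $z$ measured from the exit face, the retrieval efficiency of a spin wave is the quadratic form on $[0,d_s]$ with kernel
\begin{equation}
K(z,z')=\tfrac12e^{-(z+z')/2}I_0(\sqrt{zz'}).
\end{equation}
Optimal storage prepares the eigenmode of $K$ with the largest eigenvalue $\Lambda$. Storage and backward retrieval then each have efficiency $\Lambda$.

For $z=r^2$, $K$ is the planar heat operator $e^{\nabla^2/2}$, restricted to radial functions on a disc of radius $\sqrt{d_s}$. Jensen's inequality for the lowest Dirichlet mode of the disc gives $\Lambda\ge\exp(-2.405^2/2d_s)$. Projecting the retrieved photons onto their ideal output modes amounts to projecting onto the stored eigenmodes. The spin wave fidelity is thus multiplied by $\Lambda^4\ge1-11.6/d_s$, which completes the derivation of Eq.~(\ref{eq:fid}).

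\begin{thebibliography}{99}
\bibitem{Chang2014} D.~E. Chang, V. Vuleti\'c, and M.~D. Lukin, Nat. Photonics \textbf{8}, 685 (2014).
\bibitem{Firstenberg2016} O. Firstenberg, C.~S. Adams, and S. Hofferberth, J. Phys. B \textbf{49}, 152003 (2016).
\bibitem{Gorshkov2011} A.~V. Gorshkov, J. Otterbach, M. Fleischhauer, T. Pohl, and M.~D. Lukin, Phys. Rev. Lett. \textbf{107}, 133602 (2011).
\bibitem{Tiarks2019} D. Tiarks, S. Schmidt-Eberle, T. Stolz, G. Rempe, and S. D\"urr, Nat. Phys. \textbf{15}, 124 (2019).
\bibitem{Gaj2014} A. Gaj \emph{et al.}, Nat. Commun. \textbf{5}, 4546 (2014).
\bibitem{Murray2017} C.~R. Murray and T. Pohl, Phys. Rev. X \textbf{7}, 031007 (2017), arXiv:1702.03763.
\bibitem{Thompson2017} J.~D. Thompson \emph{et al.}, Nature \textbf{542}, 206 (2017).
\bibitem{Khazali2019} M. Khazali, C.~R. Murray, and T. Pohl, Phys. Rev. Lett. \textbf{123}, 113605 (2019).
\bibitem{Zeytinoglu2026} S. Zeytino\u{g}lu, W. Xu, and T. Pohl, arXiv:2608.05147 (2026).
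\bibitem{Hafezi2012} M. Hafezi, D.~E. Chang, V. Gritsev, E. Demler, and M.~D. Lukin, Phys. Rev. A \textbf{85}, 013822 (2012).
\bibitem{Lahad2017} O. Lahad and O. Firstenberg, Phys. Rev. Lett. \textbf{119}, 113601 (2017).
\bibitem{Iakoupov2018} I. Iakoupov, J. Borregaard, and A.~S. S{\o}rensen, Phys. Rev. Lett. \textbf{120}, 010502 (2018).
\bibitem{Das2016} S. Das \emph{et al.}, Phys. Rev. A \textbf{93}, 040303 (2016).
\bibitem{Stolz2022} T. Stolz \emph{et al.}, Phys. Rev. X \textbf{12}, 021035 (2022).
\bibitem{Moreno2021} M. Moreno-Cardoner, D. Goncalves, and D.~E. Chang, Phys. Rev. Lett. \textbf{127}, 263602 (2021).
\bibitem{Gorshkov2010} A.~V. Gorshkov, J. Otterbach, E. Demler, M. Fleischhauer, and M.~D. Lukin, Phys. Rev. Lett. \textbf{105}, 060502 (2010).
\bibitem{Sorensen2003} A.~S. S{\o}rensen and K. M{\o}lmer, Phys. Rev. Lett. \textbf{91}, 097905 (2003).
\bibitem{Li2015} W. Li and I. Lesanovsky, Phys. Rev. A \textbf{92}, 043828 (2015).
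\bibitem{Murray2016} C.~R. Murray, A.~V. Gorshkov, and T. Pohl, New J. Phys. \textbf{18}, 092001 (2016).
\bibitem{Chang2012} D.~E. Chang, L. Jiang, A.~V. Gorshkov, and H.~J. Kimble, New J. Phys. \textbf{14}, 063003 (2012).
\bibitem{Elitzur1993} A.~C. Elitzur and L. Vaidman, Found. Phys. \textbf{23}, 987 (1993).
\bibitem{Kwiat1995} P. Kwiat, H. Weinfurter, T. Herzog, A. Zeilinger, and M.~A. Kasevich, Phys. Rev. Lett. \textbf{74}, 4763 (1995).
\bibitem{Sorensen2003b} A.~S. S{\o}rensen and K. M{\o}lmer, Phys. Rev. Lett. \textbf{90}, 127903 (2003).
\bibitem{Welte2017} S. Welte, B. Hacker, S. Daiss, S. Ritter, and G. Rempe, Phys. Rev. Lett. \textbf{118}, 210503 (2017).
\bibitem{Knill2001} E. Knill, R. Laflamme, and G.~J. Milburn, Nature \textbf{409}, 46 (2001).
\bibitem{Mitchison2001} G. Mitchison and S. Massar, Phys. Rev. A \textbf{63}, 032105 (2001).
\bibitem{Gorshkov2007} A.~V. Gorshkov, A. Andr\'e, M.~D. Lukin, and A.~S. S{\o}rensen, Phys. Rev. A \textbf{76}, 033805 (2007).
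\end{thebibliography}
\end{document}
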